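\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Linearity and the big cell]{Actions of algebraic groups\\ on abelian groups of finite Morley rank:\\ linearity from the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hT}{\widehat{T}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
Borovik proved that an irreducible definable action of a connected algebraic group of characteristic $p$ on an elementary abelian $p$-group of finite Morley rank is linear, and that for a simple group it is a tensor product of rational representations twisted by definable field automorphisms. This paper gives a short proof of both statements. From model theory it takes only the chain conditions and Zilber's field theorem. It does not use enveloping algebras of groups of Lie type, good tori, bi-interpretability, or the Borel--Tits theorem.
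\end{abstract}

\maketitle

\section*{Preamble}

\begin{flushright}
\emph{To see a World in a Grain of Sand}\\
William Blake, \emph{Auguries of Innocence}
\end{flushright}

\bigskip

A module of finite Morley rank comes without a field of scalars. If the module is irreducible and the acting group is algebraic, one expects the scalars to be there all the same. The question appears in the book by Borovik and Nesin \cite[Question B.38]{BN}, and was sharpened in \cite{Deloro} and \cite[Conjecture 12]{BD}. In positive characteristic, the early work of Cherlin and Deloro \cite{CD}, Tindzogho Ntsiri \cite{TN} and Deloro \cite{Deloro} dealt with $\SL_2$, and identified its modules of small rank. The general answer was found by Borovik \cite[Theorem 4]{Borovik}. It has since served in the classification of generically multiply transitive actions \cite{BB}.

Borovik approximates the algebraic group by its finite subgroups of Lie type and finds the scalars in the union of their enveloping algebras. He then needs substantial model theory to return to the whole group.

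There is a shorter way. The scalars are already visible on the fixed points of a maximal unipotent subgroup, where a torus acts and Zilber's theorem applies. This line is Blake's grain of sand: the big Bruhat cell carries its scalars to the whole module. A calculation with one root subgroup then identifies the field and produces the twisting automorphisms.

\section{A technical introduction}

\subsection{The universe and some terminology} \label{sec:universe}

The language is that of \cite{BN}. `Definable' allows parameters and quotients, and groups act on the left. An algebraic group over an algebraically closed field $K$ is identified with its group of $K$-points. It is assumed to be affine; Section~\ref{sec:affine} shows that this is no restriction. A simple algebraic group may have a finite centre.

The following hypothesis is in force throughout.
\begin{quote}
$(*)$ $K$ is an algebraically closed field of characteristic $p>0$, $G$ is a connected algebraic group over $K$, and $V$ is an infinite elementary abelian $p$-group on which $G$ acts faithfully. The groups $G$ and $V$ and the action are definable in a universe of finite Morley rank. The only definable $G$-invariant subgroups of $V$ are $0$ and $V$.
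\end{quote}
In particular, $V$ is connected. Neither $K$ nor the Zariski topology of $G$ is assumed to be definable.

The pure group $V\rtimes G$ interprets $V$ (which is its own centraliser), $G$ and the action, and $(*)$ remains true in this reduct. So, as in \cite[Section 1.1]{Borovik}, we take the universe to be that of $V\rtimes G$.

\subsection{The linearisation theorem}

Let $\hG$ be a simply connected simple algebraic group over $K$, taken in its split form over $\bF_p$. An automorphism $\varphi$ of $K$, applied to coordinates, gives an automorphism $\widetilde\varphi$ of the abstract group $\hG$. For a representation $\omega$ of $\hG$, write $\varphi\omega=\omega\circ\widetilde\varphi$.

\begin{theorem}[Borovik {\cite[Theorem 4]{Borovik}}] \label{th:main}
Assume $(*)$.
\begin{enumerate}
\item There are a definable algebraically closed field $F$ and a definable structure of a finite dimensional $F$-vector space on $V$ for which $G$ acts linearly. The field $F$ is isomorphic to $K$, except possibly when $G$ is a torus and $K$ is countable and not algebraic over $\bF_p$.
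\item Suppose that $G$ is simple, with simply connected cover $\hG$. Then $F$ can be identified with $K$ so that the representation $\rho:\hG\to G\hookrightarrow\GL_K(V)$ is irreducible and
\[
\rho\simeq\varphi_1\omega_1\otimes\cdots\otimes\varphi_m\omega_m,
\]
where the $\omega_k$ are irreducible rational representations of $\hG$ and the $\varphi_k$ are automorphisms of $K$ definable in $V\rtimes G$. The representation $\rho$ is itself definable in $V\rtimes G$.
\end{enumerate}
\end{theorem}

The exception in (1) is not mentioned in \cite{Borovik}, but it has to be made: for every field $K$ which it covers there is a counterexample (Section~\ref{sec:example}).

The heart of the matter is the next statement, proved in Section~\ref{sec:cell}.

\begin{theorem} \label{th:cell}
Assume $(*)$. Then $G$ is reductive. Let $TU$ and $TU^-$ be opposite Borel subgroups, with common maximal torus $T$ and unipotent radicals $U$ and $U^-$. Then $T$ is definable, and $V$ is definably a finite dimensional vector space over a definable algebraically closed field $F$, with $G$ acting linearly. Moreover, there are a vector $v\in V$, a linear form $\pi:V\to F$ and a homomorphism $\chi:T\to F^*$, whose values generate $F$ as a ring, such that
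\begin{equation} \label{eq:highest}
\pi(v)=1,\qquad tuv=\chi(t)v,\qquad \pi(u^-tw)=\chi(t)\pi(w)
\end{equation}
for all $t\in T$, $u\in U$, $u^-\in U^-$ and $w\in V$.
\end{theorem}

\subsection{What is borrowed}

Two facts about finite Morley rank are needed. The first is elementary; see \cite[Chapters 4 and 5]{BN}.

\begin{fact} \label{fact:chain}
In a universe of finite Morley rank the following hold.
\begin{itemize}
\item[(a)] Definable subgroups of a definable group satisfy the descending chain condition. So any intersection of them is a finite subintersection.
\item[(b)] In a definable abelian group, any sum of connected definable subgroups is a finite subsum.
\item[(c)] A definable vector space over an infinite definable field is finite dimensional. So a definable field has no proper definable algebraically closed subfield.
\end{itemize}
\end{fact}

\begin{fact}[Zilber's field theorem, {\cite[Theorem 9.1]{BN}}] \label{fact:Zilber}
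In a universe of finite Morley rank, let an infinite abelian group $S$ act faithfully and definably on an infinite abelian group $L$ which has no proper infinite definable $S$-invariant subgroup. Then the subring of $\End L$ generated by $S$ is a definable algebraically closed field, and $L$ is definably a one dimensional vector space over it.
\end{fact}

From algebraic groups we use textbook material \cite{Springer}: roots and coroots, the openness of the big cell $U^-TU$, and the existence of an irreducible rational representation with a given dominant highest weight.

\section{The big cell at work} \label{sec:cell}

\subsection{Two consequences of the chain conditions}

\begin{lemma} \label{lm:unipotent}
If $P\leqslant G$ is unipotent, then $C_V(P)$ and $[V,P]$ are definable, $C_V(P)\ne0$, and $[V,P]\ne V$.
\end{lemma}

\begin{proof}
We have $C_V(P)=\bigcap_{u\in P}\ker(u-1)$ and $[V,P]=\sum_{u\in P}(u-1)V$, and each $(u-1)V$ is connected. By Fact~\ref{fact:chain}, finitely many $u$ suffice in both formulae. Since $P$ is nilpotent of $p$-power exponent, these generate a finite $p$-group $Q$. Thus $C_V(P)=C_V(Q)$ and $[V,P]=[V,Q]$. The claims follow because the augmentation ideal of $\bF_p[Q]$ is nilpotent.
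\end{proof}

Let a group $H$ act by definable automorphisms on a definable abelian group $M$. The \emph{core} of a definable subgroup $N\leqslant M$ is $\bigcap_{g\in H}g^{-1}N$. It is $H$-invariant, and it is definable by Fact~\ref{fact:chain}(a).

\begin{lemma} \label{lm:core}
Suppose that $H$ is a connected algebraic group, $\Omega\subseteq H$ is Zariski open and non-empty, and $w\in M$. If $\Omega w\subseteq N$, then $w$ lies in the core of $N$.
\end{lemma}

\begin{proof}
Write the core as $g_1^{-1}N\cap\dots\cap g_n^{-1}N$. As $H$ is an irreducible variety, there is $h\in g_1^{-1}\Omega\cap\dots\cap g_n^{-1}\Omega$. Then $g_ihw\in N$ for all $i$. So the core contains $hw$ and, being $H$-invariant, contains $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:cell}}

By Lemma~\ref{lm:unipotent}, the fixed points of the unipotent radical of $G$ form a non-zero definable $G$-invariant subgroup, which must be $V$. The action is faithful, so $G$ is reductive. Hence $T=C_G(T)$ is definable, and $\Omega=U^-TU$ is Zariski open in $G$.

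\medskip\noindent\emph{A line and its complement.}
Put $W=[V,U^-]$. This is a proper definable $T$-invariant subgroup, so its core under $G$ is $0$. Let $L$ be minimal among the non-zero definable $T$-invariant subgroups of $C_V(U)$. For $w\in L$ and $u^-tu\in\Omega$,
\begin{equation} \label{eq:cell}
u^-tuw\equiv tw\pmod W.
\end{equation}
If $w\in L\cap W$, then $\Omega w\subseteq W$, and Lemma~\ref{lm:core} gives $w=0$. Also $\Omega L\subseteq L+W$, so by the same lemma the core of $L+W$ contains $L$, and therefore equals $V$. Thus
\[
V=L\oplus W.
\]

\noindent\emph{Scalars on the line.}
The group $L\simeq V/W$ is connected and non-zero, hence infinite. So is $T/C_T(L)$, since a finite non-zero $T$-orbit would generate a finite $T$-invariant subgroup, against the minimality of $L$. By Fact~\ref{fact:Zilber}, $L=Fv$ for a definable algebraically closed field $F$, and $T$ acts on $L$ through a homomorphism $\chi:T\to F^*$ whose values generate $F$. Define $\pi:V\to F$ by
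\[
w\equiv\pi(w)v\pmod W.
\]
This map is definable and additive, its kernel is $W$, and \eqref{eq:highest} holds.

\medskip\noindent\emph{Scalars on the module.}
For $w\in V$ let $f_w:G\to F$ be the function $f_w(g)=\pi(gw)$. The map $w\mapsto f_w$ is additive. It is injective because the core of $W$ is $0$. It turns the action of $G$ into right translation of functions, which is $F$-linear. We show that its image is closed under multiplication by each $c\in F$.

Let $G$ act diagonally on $V\oplus V$. The core of the definable subgroup $\{(w,w'):\pi(w')=c\,\pi(w)\}$ is
\[
\Gamma_c=\{(w,w'): f_{w'}=cf_w\}.
\]
By \eqref{eq:cell} we have $\pi(g(cv))=c\,\pi(gv)$ for $g\in\Omega$. So $(v,cv)\in\Gamma_c$ by Lemma~\ref{lm:core}. The first projection of $\Gamma_c$ is therefore a non-zero definable $G$-invariant subgroup of $V$, that is, all of $V$. This is what we wanted.

Hence $V$ is an $F$-vector space on which $G$ acts linearly, with
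\[
cw=w'\iff \pi(gw')=c\,\pi(gw)\ \text{ for all } g\in G.
\]
This structure is definable, extends that of $L$, and makes $\pi$ linear. The dimension is finite by Fact~\ref{fact:chain}(c). \hfill$\square$

\section{The field and the tensor factors}

We keep the notation of Theorem~\ref{th:cell}. All linear maps and subspaces over $F$ that appear below are finite dimensional, and hence definable.

\subsection{What one root subgroup knows}

The \emph{weights} of a finite dimensional $F[T]$-module are the characters $T\to F^*$ given by its composition factors. Since $T$ is commutative and $F$ is algebraically closed, $\mu$ is a weight exactly when there is a linear form $\ell\ne0$ with $\ell(ty)=\mu(t)\ell(y)$ for all $t$ and $y$. The weights of a tensor product are products of weights of the factors.

Let $\alpha:T\to K^*$ be a root; it is surjective. Let $x_\alpha:K\to G$ parametrise its root subgroup, so that $tx_\alpha(a)t^{-1}=x_\alpha(\alpha(t)a)$. Denote by $A_\alpha$ the $F$-span of $x_\alpha(K)$ in $\End_FV$. It is a commutative algebra on which $T$ acts by conjugation. Call a field isomorphism $\varphi:K\to F$ \emph{$\alpha$-admissible} if $\varphi\circ\alpha:T\to F^*$ is definable.

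\begin{lemma} \label{lm:root}
There exists an $\alpha$-admissible isomorphism. Every weight of $A_\alpha$ is a product, possibly empty, of characters $\varphi\circ\alpha$ with $\varphi$ $\alpha$-admissible.
\end{lemma}

\begin{proof}
The commuting nilpotent elements $x_\alpha(a)-1$ span a nilpotent ideal $\fm$ of $A_\alpha$, and $A_\alpha=F\oplus\fm$. The action is faithful, so $\fm\ne0$ and $\fm/\fm^2\ne0$. Each $\fm^k/\fm^{k+1}$ is a quotient of the $T$-module $(\fm/\fm^2)^{\otimes k}$. It is thus enough to show that every weight $\mu$ of $\fm/\fm^2$ has the form $\varphi\circ\alpha$ with $\varphi$ $\alpha$-admissible.

Choose a linear form $\ell\ne0$ on $\fm$, vanishing on $\fm^2$, with $\ell(tyt^{-1})=\mu(t)\ell(y)$. Put $\varphi(a)=\ell(x_\alpha(a)-1)$. This map is non-zero, it is additive because $\ell(\fm^2)=0$, and
\[
\varphi(\alpha(t)a)=\mu(t)\varphi(a).
\]
As $\alpha$ is surjective, $\varphi(1)\ne0$, and we scale $\ell$ to make $\varphi(1)=1$. Then $\mu=\varphi\circ\alpha$, and the displayed identity says that $\varphi$ is multiplicative. So $\varphi$ is a field embedding.

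The map $\mu(t)=\ell(tx_\alpha(1)t^{-1}-1)$ is definable. Hence $\varphi(K)=\mu(T)\cup\{0\}$ is a definable algebraically closed subfield of $F$. By Fact~\ref{fact:chain}(c), it equals $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} part (1)}

After Theorem~\ref{th:cell}, it remains to compare $F$ with $K$. If $G$ is not a torus, it has a root, and $F\simeq K$ by Lemma~\ref{lm:root}.

If $G=T$, then $V=Fv$ and $\chi$ embeds $G$ in $F^*$ as a generating set of the ring $F$. Hence $|F|=|G|=|K|$, which gives $F\simeq K$ when $K$ is uncountable. When $K$ is algebraic over $\bF_p$, the field $F$ is generated by roots of unity, and again $F\simeq K$. \hfill$\square$

\subsection{Theorem~\ref{th:main} part (2): preparations}

\begin{lemma} \label{lm:coroot}
Let $\alpha$ be a positive root, with coroot $\alpha^\vee:K^*\to T$. Then $\chi\circ\alpha^\vee$ is a pointwise product, possibly empty, of $\alpha$-admissible isomorphisms.
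\end{lemma}

\begin{proof}
With the usual normalisation of $x_{\pm\alpha}$, the element $n=x_\alpha(1)x_{-\alpha}(-1)x_\alpha(1)$ represents the reflection in $\alpha$, that is, $n^{-1}tn=t\,\alpha^\vee(\alpha(t))^{-1}$ for $t\in T$. Consider the linear form $\ell(y)=\pi(ynv)$ on $A_\alpha$. By \eqref{eq:highest},
\[
\ell(x_\alpha(-1))=\pi\bigl(x_{-\alpha}(-1)x_\alpha(1)v\bigr)=1
\]
and
\[
\ell(tyt^{-1})=\chi(t)\,\chi(n^{-1}tn)^{-1}\ell(y)=\chi\bigl(\alpha^\vee(\alpha(t))\bigr)\,\ell(y).
\]
So $\chi\circ\alpha^\vee\circ\alpha$ is a weight of $A_\alpha$. Apply Lemma~\ref{lm:root} and cancel the surjection $\alpha$.
\end{proof}

From now on $G$ is simple. Fix a root $\beta$ and identify $K$ with $F$ by a $\beta$-admissible isomorphism. Admissible isomorphisms become automorphisms of $K$.

\begin{lemma} \label{lm:definable}
For every root $\alpha$, all $\alpha$-admissible automorphisms are definable.
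\end{lemma}

\begin{proof}
Among the rational characters $T\to K^*$, the definable ones form a subgroup. It contains $\beta$ and is invariant under the Weyl group. As $G$ is simple, the orbit of $\beta$ generates a subgroup of finite index in the character lattice. So $\alpha^r$ is definable for some $r\geqslant1$. If $\varphi$ is $\alpha$-admissible, its graph on $K^*$ is the definable set $\{(\alpha(t)^r,\varphi(\alpha(t))^r):t\in T\}$.
\end{proof}

The last ingredient is a piece of elementary field theory.

\begin{fact}[Artin, {\cite[Theorem VI.12.1]{Lang}}] \label{fact:Artin}
If additive maps $\varphi_1,\dots,\varphi_m:K\to K$ satisfy a non-trivial polynomial identity over $K$, then they satisfy one of the form $\sum_{k,e}c_{ke}\,\varphi_k(a)^{p^e}=0$, with $c_{ke}\in K$ not all zero.
\end{fact}

\subsection{Proof of Theorem~\ref{th:main} part (2)}

The representation $\rho$ is irreducible because subspaces of $V$ are definable. Let $\hT$ be the maximal torus of $\hG$ lying over $T$. We use the same letters for the roots, coroots and unipotent subgroups of $\hG$ as for those of $G$, and regard $\chi$ as a character of $\hT$. The split form of $\hG$ is chosen so that $\hT$ and the maps $x_\alpha$ are defined over $\bF_p$.

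\medskip\noindent\emph{The highest weight.}
Every $t\in\hT$ equals $\prod_i\alpha_i^\vee(\varpi_i(t))$, where the $\alpha_i$ are the simple roots and the $\varpi_i$ the fundamental weights. By Lemmas~\ref{lm:coroot} and~\ref{lm:definable}, $\chi$ is therefore a finite product of characters $\varphi\circ\varpi_i$, with each $\varphi$ a definable automorphism of $K$.

Sort the automorphisms that occur into classes modulo integer powers of the Frobenius map. Each class has a member $\varphi_k$ such that the others are of the form $a\mapsto\varphi_k(a)^{p^e}$ with $e\geqslant0$. Collecting factors, we get
\begin{equation} \label{eq:chi}
\chi(t)=\prod_{k=1}^m\varphi_k(\lambda_k(t)),
\end{equation}
where the $\lambda_k$ are dominant weights, and the automorphisms $a\mapsto\varphi_k(a)^{p^e}$, for $1\leqslant k\leqslant m$ and $e\geqslant0$, are pairwise distinct. Let $\omega_k$ be the irreducible rational representation of highest weight $\lambda_k$. Let $V'$ be the space of $\varphi_1\omega_1\otimes\cdots\otimes\varphi_m\omega_m$.

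\medskip\noindent\emph{The module $V'$ is irreducible.}
Distinct automorphisms of a field are linearly independent. So, by Fact~\ref{fact:Artin}, the set $\{(\varphi_1(a),\dots,\varphi_m(a)):a\in K\}$ is Zariski dense in $K^m$. It follows that the Zariski closure of the subgroup
\[
\Delta=\{(\widetilde\varphi_1(g),\dots,\widetilde\varphi_m(g)):g\in\hG\}\leqslant\hG^m
\]
contains $x_\alpha(K)^m$ for every root $\alpha$, and so equals $\hG^m$. The outer tensor product of the $\omega_k$ is an irreducible rational representation of $\hG^m$. It stays irreducible on the dense subgroup $\Delta$, and this restriction is $V'$.

\medskip\noindent\emph{The modules $V$ and $V'$ are isomorphic.}
Let $v'\in V'$ be the tensor product of highest weight vectors of the $\omega_k$. Let $\pi':V'\to K$ be the coefficient of $v'$ in a basis of tensor products of weight vectors. By \eqref{eq:chi} and \eqref{eq:highest},
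\[
\pi'(u^-tuv')=\chi(t)=\pi(u^-tuv)
\]
on the big cell of $\hG$. Apply Lemma~\ref{lm:core} to the action of $\hG$ on $V\oplus V'$ and to the subspace $\{(w,w'):\pi(w)=\pi'(w')\}$. The core of this subspace is a submodule which contains $(v,v')$ but neither $(v,0)$ nor $(0,v')$. Since $V$ and $V'$ are irreducible, the core meets each of them trivially and projects onto each. It is thus the graph of an isomorphism $V\simeq V'$.

Finally, in a suitable basis of $V$ the matrix of $\rho(g)$ is $\bigotimes_k\omega_k(\widetilde\varphi_k(g))$. This is a definable function of $g\in\hG$. \hfill$\square$

\subsection{Theorem~\ref{th:main} part (1): an example} \label{sec:example}

Let $K$ be countable and not algebraic over $\bF_p$. Take a countable algebraically closed field $F$ of characteristic $p$ whose transcendence degree is positive and different from that of $K$. The groups $K^*$ and $F^*$ are divisible, with isomorphic torsion and countably infinite torsion-free rank, so they are isomorphic. Through such an isomorphism the torus $G=K^*$ acts on $V=F^+$. Then $V\rtimes G\simeq F^+\rtimes F^*$ has finite Morley rank, and $(*)$ holds.

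The centraliser of $G$ in $\End V$ is $F$. A compatible finite dimensional $K$-structure on $V$ would therefore make $F$ a finite extension of a copy of $K$. This forces $F\simeq K$, a contradiction.

Here $K$ is not definable, as the convention of Section~\ref{sec:universe} permits. One might demand that $K$ also belong to the given universe. The exception then disappears if that universe is $\aleph_0$-saturated, because both countable fields have infinite transcendence degree; I do not know whether it disappears in general. For tori, the argument in \cite{Borovik} also stops at the field $F$ and does not compare it with $K$.

\section{Historical and further comments}

\subsection{The original proof}

In \cite{Borovik}, the enveloping algebras of the finite groups $G(\bF_q)$ are analysed with the Wedderburn--Maltsev theorem. Their numerical invariants are shown to stabilise, and their union to be a matrix algebra. A transfer theorem then leads from $G(\overline{\bF}_p)$ to $G$. It rests on good tori, hence on Wagner's work \cite{Wagner}, and on the bi-interpretability of $G$ and $K$ \cite{Poizat}; Poizat discusses this step in \cite{Poizat-exegese}. The linearisation theorem of Macpherson and Pillay \cite{MP} finishes part (1), and part (2) starts from Borel and Tits \cite[Corollaire 10.4]{BT}. None of these results is used here. The extension of the theorem in \cite{BB} takes Borovik's result as its input.

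\subsection{Highest weights}

For modules already known to be linear, the ideas of Section~\ref{sec:cell} are classical. The decomposition $V=C_V(U)\oplus[V,U^-]$ is a basic fact of highest weight theory, and Smith \cite{Smith} treats its parabolic form. The realisation of an irreducible module by functions determined on the big cell goes back to Chevalley; see Steinberg's lectures \cite[\S12]{Steinberg-lectures}. The irreducibility of twisted tensor products is due to Steinberg \cite{Steinberg}, and the description of abstract irreducible representations to Borel and Tits \cite{BT}. The density argument in the proof of part (2) belongs to the same circle of ideas.

What I have not found in the literature is the use of the big cell before any scalars exist. Lemma~\ref{lm:core} makes this possible. It lets an abstract action pass from a Zariski open set to the whole group, with the chain condition standing in for continuity.

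\subsection{Fields from tori}

Applying Zilber's theorem to a $T$-minimal subgroup is the standard opening in the work on $\SL_2$ \cite{CD,TN,Deloro}. Those papers also compare the resulting fields by means of $T$-covariant additive and bi-additive maps, and Lemma~\ref{lm:root} is a relative of that method. It is easier here because Theorem~\ref{th:cell} has already placed all of $V$ over a single field.

\subsection{Groups which are not affine} \label{sec:affine}

Such groups cannot satisfy $(*)$. For any connected algebraic group $G$, the quotient $G/Z(G)$ is affine \cite{Rosenlicht}. If $G$ is not affine, then $Z(G)^\circ$ is an extension of a non-zero abelian variety by a connected commutative affine group. For a prime $r\ne p$ the latter group is $r$-divisible, so $Z(G)$ contains $(\mathbb{Z}/r\mathbb{Z})^2$. But by Schur's lemma the definable $G$-endomorphisms of $V$ form a division ring. It contains $Z(G)$, so all finite subgroups of $Z(G)$ are cyclic.

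\end{document}
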